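\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\Bv}{{\boldsymbol{v}}}
\newcommand{\Bw}{{\boldsymbol{w}}}
\newcommand{\Ba}{{\boldsymbol{a}}}
\newcommand{\Be}{{\boldsymbol{e}}}
\newcommand{\Bg}{{\boldsymbol{g}}}
\newcommand{\Bn}{{\boldsymbol{n}}}
\newcommand{\BF}{{\boldsymbol{F}}}
\newcommand{\Bo}{{\boldsymbol{\omega}}}
\newcommand{\Bp}{{\boldsymbol{\phi}}}
\newcommand{\BU}{\bar{\boldsymbol{U}}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\LO}{{L^2(\Omega)}}
\newcommand{\HO}{{H^2(\Omega)}}
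\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal stability of Poiseuille flows]{Optimal structural stability and uniqueness of Poiseuille flows in a pipe with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady axisymmetric Navier-Stokes flows with flux $\Phi$ in a periodic or infinitely long pipe under Navier boundary conditions. The linearization at the Poiseuille flow is shown to satisfy an $H^2$ estimate which is uniform in the flux and the slip coefficient. For every force of size at most $\varepsilon_0(1+\Phi)$ in $L^2$, the nonlinear problem has exactly one solution in an $H^2$ ball of radius $\varepsilon_1(1+\Phi)$. Previously the force could grow only like $\Phi^{1/32}$ in the periodic pipe. There we show that the linear growth is optimal, by constructing two solutions for a force of size $O(\Phi)$. Finally, if there is no force and the slip coefficient lies in $(0,4]$, the Poiseuille flow is globally unique among axisymmetric flows, for every flux.
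\end{abstract}

\maketitle

\section{Introduction and Main Results}

Steady motions of an incompressible fluid of unit viscosity are described by the Navier-Stokes system
\begin{equation}\label{NS}
\Bu\cdot\nabla\Bu-\Delta\Bu+\nabla p=\BF,\qquad \dv\Bu=0.
\end{equation}
Leray's problem asks for solutions in a nozzle which approach Poiseuille flows at its straight ends. For small flux it was solved by Amick \cite{Amick} and by Ladyzhenskaya and Solonnikov \cite{LS}. For large flux, the solutions of \cite{LS} have uniformly bounded local Dirichlet integrals, but to identify their limits one needs uniqueness of the Poiseuille flow in a straight pipe, see \cite{Galdi}.

Let $B\subset\mathbb{R}^2$ be the unit disk. In a pipe $\Omega$ with cross section $B$ we prescribe the Navier boundary conditions and the flux,
\begin{equation}\label{BC}
\Bu\cdot\Bn=0,\quad 2\Bn\cdot D(\Bu)\cdot\boldsymbol{\tau}+\alpha\,\Bu\cdot\boldsymbol{\tau}=0\ \ \text{on }\partial\Omega,\qquad \int_Bu^z\,dxdy=\Phi\ge0.
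\end{equation}
Here $D(\Bu)$ is the symmetric gradient and $\alpha\in[0,\infty]$ is the slip coefficient. The value $\alpha=\infty$ stands for the no slip condition. If $\BF=0$, one solution is the Poiseuille flow
\begin{equation}\label{Poi}
\BU=\lambda V(r)\Be_z,\qquad V=1-\frac{\alpha}{2+\alpha}r^2,\qquad \lambda=\frac{4+2\alpha}{4+\alpha}\,\frac{\Phi}{\pi}.
\end{equation}

The local theory of axisymmetric flows near $\BU$ at large flux is due to Wang and Xie, who treated the no slip condition in \cite{WX1,WX2}. For Navier conditions in a periodic pipe, they proved in \cite{WX3} a uniform linear estimate in $H^{3/2}$ and an $H^2$ estimate with the factor $1+\Phi^{1/4}$. They also obtained existence and local uniqueness when $\|\BF\|_{L^2}\le\Phi^{1/32}$. In the infinitely long pipe \cite{WX4}, the uniform estimate is in $H^1$ and the condition on the force is $\|\BF\|_{L^2}\le\Phi^{1/40}$. For related results in two-dimensional channels, see \cite{Rabier,GGKRS}.

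Less is known about global uniqueness. Li, Pan and Yang \cite{LPY} treated axisymmetric flows with $\alpha=0$ and posed the case of general $\alpha$ as a conjecture. Without any symmetry, uniqueness holds under an upper bound on the flux \cite{LLZ,LW}, for instance if $\Phi<\sqrt2\pi^2(4+\alpha)/\alpha$ with $0<\alpha<\infty$. Recently Sha, Wang and Xie \cite{SWX} proved that for $\alpha=\infty$ and any flux, every bounded axisymmetric solution with $u^z\ge0$ is the Poiseuille flow.

In this paper we determine the optimal order in $\Phi$ for the local theory. Two cases are treated together:
\begin{itemize}
\item[(P)] $\Omega=B\times\mathbb{T}_{2\pi}$ and $0\le\alpha\le\infty$;
\item[(I)] $\Omega=B\times\mathbb{R}$ and $\alpha_0\le\alpha\le\infty$, where $\alpha_0>0$.
\end{itemize}
All constants are absolute in case (P) and depend only on $\alpha_0$ in case (I). We call $\Bv\in\HO$ \emph{admissible} if it is axisymmetric and divergence free, and satisfies \eqref{BC} with zero flux. When $\alpha=0$ we also require $\int_{\partial\Omega}v^\theta dS=0$, which removes the rigid rotations. In case (P) only the gradient of the pressure has to be periodic. Set
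\[
\|\BF\|_\alpha=\|\BF\|_\LO+\frac1\alpha\Big|\int_\Omega rF^\theta\Big|\quad\text{in case (P)},\qquad \|\BF\|_\alpha=\|\BF\|_\LO\quad\text{in case (I)}.
\]
The torque term is zero whenever $\int_\Omega rF^\theta=0$, which is the compatibility condition assumed in \cite{WX3}. For $\alpha=0$ it is infinite otherwise. In case (P), let $\Bv_0$ be the axial mean of $\Bv$. In case (I), let $\Bv_0=0$. Put $\mQ\Bv=\Bv-\Bv_0$.

The first result concerns the linearized system
\begin{equation}\label{Lin}
\BU\cdot\nabla\Bv+\Bv\cdot\nabla\BU-\Delta\Bv+\nabla P=\BF.
\end{equation}

\begin{theorem}\label{thm1}
Let $\BF$ be axisymmetric with $\|\BF\|_\alpha<\infty$. Then \eqref{Lin} has a unique admissible solution, and
\begin{equation}\label{est1}
\|\Bv\|_\HO+\Phi^{\frac12}\|\partial_z\Bv\|_\LO+\Phi^{\frac56}\|v^r\|_\LO\le C\|\BF\|_\alpha.
\end{equation}
In case (P) one also has
\begin{equation}\label{est2}
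\Phi^{\frac23}\|\mQ\Bv\|_\LO\le C\|\BF\|_\alpha.
\end{equation}
\end{theorem}

The same bounds hold for the nonlinear problem, with forces of the order of the flux.

\begin{theorem}\label{thm2}
There are constants $\varepsilon_0,\varepsilon_1>0$ with the following property. If $\Phi\ge0$ and $\BF$ is axisymmetric with
\[
\|\BF\|_\alpha\le\varepsilon_0(1+\Phi),
\]
then \eqref{NS}--\eqref{BC} has exactly one solution $\Bu=\BU+\Bv$ such that $\Bv$ is admissible and
\[
\|\Bv\|_\HO\le\varepsilon_1(1+\Phi).
\]
This solution satisfies \eqref{est1}, and in case (P) also \eqref{est2}.
\end{theorem}

\begin{remark}
Since $\|\Bv\cdot\nabla\Bv\|_{L^2}\le C\|\Bv\|_{H^{3/2}}^2$, Theorems \ref{thm1} and \ref{thm2} also give uniqueness among admissible $\Bv$ with $\|\Bv\|_{H^{3/2}}\le c(1+\Phi)^{1/2}$, after decreasing $\varepsilon_0$. For large $\Phi$ this class contains the uniqueness classes of \cite{WX3}.
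\end{remark}

\begin{remark}
The bound $\alpha\ge\alpha_0$ in case (I), also assumed in \cite{WX4}, is used only for the swirl velocity at low frequencies. It is not needed for forces and solutions without swirl.
\end{remark}

The next result shows that in case (P), Theorem \ref{thm2} becomes false if $1+\Phi$ is replaced by any function which grows faster.

\begin{theorem}\label{thm3}
There are constants $\Phi_*$ and $C_*$ such that the following holds in case (P). For every $\alpha\in[0,\infty]$ and $\Phi\ge\Phi_*$, there is an axisymmetric force with $\|\BF\|_\alpha\le C_*\Phi$ for which \eqref{NS}--\eqref{BC} has two distinct solutions $\BU+\Bv_\pm$, where $\Bv_\pm$ are admissible and $\|\Bv_\pm\|_\HO\le C_*\Phi$.
\end{theorem}

For a range of slip coefficients and zero force, no closeness to $\BU$ is needed.

\begin{theorem}\label{thm4}
Let $0<\alpha\le4$, $\Phi\ge0$ and $\BF=0$. If $\Bu$ is an axisymmetric weak solution of \eqref{NS}--\eqref{BC} in $B\times\mathbb{R}$ with $\sup_{z}\|\Bu\|_{H^1(B\times(z,z+1))}<\infty$, then $\Bu=\BU$.
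\end{theorem}

\begin{remark}
Theorem \ref{thm4} covers periodic solutions of any period, and it assumes neither a bound on the flux nor a sign of $u^z$. We have not been able to prove global uniqueness for $\alpha>4$. Flows without axial symmetry are not considered here.
\end{remark}

As in \cite{WX1,WX3}, the linear analysis starts from the imaginary part of the energy identity and from weighted interpolation near the wall. In place of the boundary layer constructions of those papers, we estimate the wall value of the vorticity by interpolation, and this works for all $\alpha$ at once. In the nonlinear problem, the products of nonzero modes are estimated in $L^2$, while the interaction with the mean flow is measured in a weaker norm. Theorem \ref{thm3} uses the centrifugal instability behind Taylor vortices \cite{Velte,Yudovich}, and the classical way of producing two solutions $\Ba\pm\Bw$ from a solution of the linearized equation \cite{Lady}. The maximum principle for the vorticity, on which Theorem \ref{thm4} rests, was used with slip conditions in \cite{Mucha,LPY}.

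The paper is arranged as follows. Section \ref{sec2} contains the Fourier formulation and the norms. Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4} are proved in Sections \ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively. Some elementary inequalities are proved in the appendix.

\section{Fourier formulation and linearized problem}\label{sec2}

\subsection{The equations for a single mode}
Note that $\Phi/\pi\le\lambda\le2\Phi/\pi$, $V(1)=2/(2+\alpha)$, and
\[
1-r^2\le V\le\min\{1,V(1)+2(1-r)\}.
\]
For an axisymmetric field $\Bv$ with vorticity $\Bo=\curl\Bv$, write
\[
\Bv^*=v^r\Be_r+v^z\Be_z,\qquad \Bo^\tau=\omega^\theta\Be_\theta+\omega^z\Be_z.
\]
The boundary conditions read
\begin{equation}\label{BC2}
v^r=0,\qquad\partial_rv^z=-\alpha v^z,\qquad\partial_rv^\theta=(1-\alpha)v^\theta\qquad\text{at }r=1.
\end{equation}
If $\alpha=\infty$, they mean $\Bv=0$ at $r=1$, and the boundary terms in all quadratic forms below are omitted. For finite $\alpha$ one has $\omega^\theta=\alpha v^z$ and $\omega^z=(2-\alpha)v^\theta$ on the wall. Hence for every $\alpha$,
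\begin{equation}\label{wall}
V(1)|\Bo^\tau|\le C|\Bv|\qquad\text{at }r=1.
\end{equation}

A \emph{mode} is an axisymmetric field $\Bv(r)e^{ikz}$, where $k\in\mathbb{Z}$ in case (P) and $k\in\mathbb{R}$ in case (I). We regard it as a field on $B$, and let $\nabla=(\nabla_h,ik)$. For modes, and for fields on a fixed cross section, set
\[
\langle f,g\rangle=\int_0^1f\cdot\bar g\,r\,dr,\qquad\|f\|^2=\langle f,f\rangle,\qquad\|f\|_j^2=\sum_{l\le j}\|\nabla^lf\|^2.
\]
Norms over $\Omega$ are always indicated as such. A mode is called admissible if it lies in $H^2(B)$, is divergence free and satisfies \eqref{BC2}. For $k\neq0$, the system \eqref{Lin} becomes
\begin{equation}\label{mode}
ik\lambda V\Bv+\lambda V'v^r\Be_z-\Delta\Bv+\nabla P=\BF.
\end{equation}
Its azimuthal component is
\begin{equation}\label{swirl}
ik\lambda Vv^\theta-r^{-2}\big(r^3(v^\theta/r)'\big)'+k^2v^\theta=F^\theta.
\end{equation}
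Since $V''=V'/r$ and $\omega^r=-ikv^\theta$, taking the curl gives
\begin{equation}\label{vort}
ik\lambda V\Bo^\tau-\Delta\Bo^\tau=(\curl\BF)^\tau-ik\lambda V'v^\theta\Be_z\qquad\text{in }H^{-1}(B),
\end{equation}
where the superscript $\tau$ always means that the radial component is dropped.

\subsection{The norms}
For $k\ne0$ define
\[
K=\max\{1,|k|\},\quad R=\lambda|k|,\quad\Lambda=K+R^{\frac13},\quad\mu=(\Lambda^2+RV)^{\frac12},\quad\beta=(|k|/\Lambda)^{\frac12}\le1,
\]
and
\begin{equation}\label{norm}
[\Bv]_k=\|\Bv\|_2+\Lambda^2\|\Bv\|+R^{\frac12}\|V^{\frac12}\Bo^\tau\|+\Lambda R^{\frac12}\|V^{\frac12}\Bv^*\|+\beta R\|Vv^\theta\|.
\end{equation}
Let $X$ be the space of admissible fields, normed in terms of the modes $\Bv_k$ by
\[
\|\Bv\|_X^2=\|\Bv_0\|_2^2+\sum_{k\ne0}[\Bv_k]_k^2.
\]
In case (I) the sum is an integral over $\mathbb{R}$. One has $\|\Bv\|_\HO\le C\|\Bv\|_X$, and for fixed $\lambda$ the two norms are equivalent.

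\begin{lemma}\label{lem21}
Every admissible mode with $k\neq0$ satisfies
\[
\lambda^{\frac34}\Big(|k|\|V^{\frac12}\Bv\|+\|V^{-\frac12}v^r\|+\|v^r\|_{L^\infty}\Big)+\lambda^{\frac12}|k|\|\Bv\|+\lambda^{\frac56}\|v^r\|\le C[\Bv]_k.
\]
\end{lemma}

\begin{proof}
Assume $\lambda>0$ and $[\Bv]_k=1$. We use $\Lambda^3\ge R$ and $\Lambda^4\ge R|k|$. The latter gives $|k|\|\Bv\|\le\lambda^{-1/2}$ and $|k|\|V^{1/2}\Bv^*\|\le\lambda^{-3/4}$. Moreover,
\[
k^2\|V^{\frac12}v^\theta\|^2\le k^2\|v^\theta\|\|Vv^\theta\|\le|k|^{\frac32}\Lambda^{-\frac32}R^{-1}\le\lambda^{-\frac32}.
\]
By Lemma \ref{lemA2},
\[
\|v^r\|\le\min\{|k|,|k|^{\frac12}\}\|V^{\frac12}\Bv^*\|\le|k|^{\frac56}R^{-\frac12}\Lambda^{-1}\le\lambda^{-\frac56},
\]
\[
\|V^{-\frac12}v^r\|^2\le\|v^r\|\|v^r/V\|\le C|k|^{\frac32}\|V^{\frac12}\Bv^*\|\|\Bv^*\|\le C|k|^{\frac32}R^{-\frac12}\Lambda^{-3}\le C\lambda^{-\frac32}.
\]
The $L^\infty$ bound now follows from \eqref{A8}.
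\end{proof}

\section{Uniform a priori estimates for the linearized problem}\label{sec3}

For Theorem \ref{thm1} it would suffice to take $\BF_2=0$ in the next proposition. The general case is needed for the nonlinear problem.

\begin{pro}\label{pro31}
Let $k\neq0$ and $\BF=\BF_1+\BF_2$, where $\BF_1,\BF_2$ are modes in $L^2(B)$. Put
\begin{equation}\label{M}
M=\|\BF_1\|+\|\mu^{-1}(\curl\BF_2)^\tau\|+\Lambda\sup_{\Bp}\frac{|\langle\BF_2,\Bp\rangle|}{\|\mu\Bp\|}+\beta\|F_2^\theta\|+\Lambda^2\|\mu^{-2}F_2^\theta\|,
\end{equation}
where $\Bp$ ranges over the nonzero admissible modes without swirl. Then \eqref{mode} has a unique admissible solution, and $[\Bv]_k\le CM$.
\end{pro}

In the following three lemmas, $\Bv$ is an admissible solution of \eqref{mode}.

\subsection{Estimate for the swirl velocity}
\begin{lemma}\label{lem32}
It holds that $\Lambda^2\|v^\theta\|+\beta R\|Vv^\theta\|\le CM$.
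\end{lemma}

\begin{proof}
Write $f=v^\theta$. The weak form of \eqref{swirl} is $ik\lambda\langle Vf,h\rangle+\mathfrak{a}(f,h)=\langle F^\theta,h\rangle$, where
\[
\mathfrak{a}(f,h)=\langle f'-f/r,h'-h/r\rangle+k^2\langle f,h\rangle+\alpha f(1)\bar h(1).
\]
Note that $\|\nabla(f\Be_\theta)\|^2\le\mathfrak{a}(f,f)+|f(1)|^2$. If $\alpha\ge\alpha_0$, the last term is at most $\mathfrak{a}(f,f)/\alpha_0$. If $|k|\ge1$, it is handled by \eqref{A1} and $\|f\|^2\le\mathfrak{a}(f,f)$. In both cases
\begin{equation}\label{coer}
\|f\Be_\theta\|_1^2\le C\mathfrak{a}(f,f).
\end{equation}
Taking $h=f$ gives $\mathfrak{a}(f,f)+R\|V^{1/2}f\|^2\le2\|F^\theta\|\|f\|$. By \eqref{A4},
\[
\Lambda^2\|f\|+\Lambda\|f\Be_\theta\|_1\le C\|F^\theta\|.
\]
The imaginary part for $h=Vf$ gives
\[
R\|Vf\|^2\le\|F^\theta\|\|Vf\|+2\|f'-f/r\|\|f\|\le\|F^\theta\|\|Vf\|+C\Lambda^{-3}\|F^\theta\|^2.
\]
Since $R\le\Lambda^3$, we obtain $\|\mu^2f\|\le C\|F^\theta\|$. The adjoint problem is the same one with $k$ replaced by $-k$. Hence, by duality, $\|f\|\le C\|\mu^{-2}F^\theta\|$. The lemma follows from these two bounds, because $\beta\le1$ and $\mu\ge\Lambda$.
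\end{proof}

\subsection{Estimate for the radial and axial velocity}
\begin{lemma}\label{lem33}
Let $a=\Lambda R^{1/2}\|V^{1/2}\Bv^*\|$ and $b=\Lambda^2\|\Bv^*\|$. For every $\delta>0$,
\[
a+b\le\delta\|\Bv\|_2+C_\delta M.
\]
\end{lemma}

\begin{proof}
Testing \eqref{mode} with $\Bv^*$ gives
\[
ik\lambda\|V^{\frac12}\Bv^*\|^2+\lambda\langle V'v^r,v^z\rangle+\|\nabla\Bv^*\|^2+\alpha|v^z(1)|^2=\langle\BF,\Bv^*\rangle.
\]
The right side is bounded by $M\Lambda^{-1}\|\mu\Bv^*\|\le M\Lambda^{-2}(a+b)$. Since $v^z=\frac{i}{kr}(rv^r)'$ and $v^r(1)=0$, the number
\[
\langle rv^r,v^z\rangle=-\frac ik\int_0^1rv^r\,\overline{(rv^r)'}\,dr
\]
is real. As $V'/r$ is a constant in $[-2,0]$, the imaginary and real parts give
\begin{equation}\label{reim}
a^2\le M(a+b),\qquad\|\nabla\Bv^*\|^2\le M\Lambda^{-2}(a+b)+2\lambda\|v^r\|\|v^z\|.
\end{equation}
Because $v^r(1)=0$ and $v^z$ has zero mean, $K\|\Bv^*\|\le C\|\nabla\Bv^*\|$. Also $\|v^r\|\le|k|K^{-1}\|\Bv^*\|$ by \eqref{A5}. Hence the last term in \eqref{reim} is at most $C_0RK^{-3}\|\nabla\Bv^*\|^2$.

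\emph{Case 1: $2C_0R\le K^3$.} That term can be absorbed, and $\Lambda\le CK$. Thus $b^2\le CM(a+b)$, and so $a+b\le CM$.

\emph{Case 2: $2C_0R>K^3$.} Now $\Lambda^3\le CR$, and \eqref{A3} yields $b\le Ca^{4/5}\|\Bv\|_2^{1/5}$. By \eqref{reim}, $a\le M+(Mb)^{1/2}$. The claim follows from Young's inequality.
\end{proof}

\subsection{Estimate for the vorticity}
\begin{lemma}\label{lem34}
It holds that $\|\Bv\|_2+R^{1/2}\|V^{1/2}\Bo^\tau\|\le C(M+\Lambda^2\|\Bv\|)$.
\end{lemma}

\begin{proof}
Let $b=\Lambda^2\|\Bv\|$ and $\|f\|_Z^2=\|\nabla f\|^2+\|\mu f\|^2$. Choose $0\le\chi\le1$ with $\chi(1)=1$, $|\chi'|\le C\Lambda$, and $\chi=0$ for $r\le1-(2\Lambda)^{-1}$. Put
\[
\Bg=\chi(r)\big(\omega^\theta(1)\Be_\theta+\omega^z(1)\Be_z\big),\qquad\Bp=\Bo^\tau-\Bg\in H^1_0(B).
\]
We test \eqref{vort} with $\Bp$. By the Poincar\'e inequality and \eqref{A4},
\[
\|\Bp\|_Z^2\le C\big|\,\|\nabla\Bp\|^2+ik\lambda\|V^{\frac12}\Bp\|^2\big|\le C\big(M+R\Lambda^{-1}\|v^\theta\|+\|\Bg\|_Z\big)\|\Bp\|_Z.
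\]
Here the curl of $\BF_1$ was moved onto $\Bp$. Therefore $\|\Bo^\tau\|_Z\le C(M+b+\|\Bg\|_Z)$.

On the support of $\chi$ one has $\mu^2\le2\Lambda^2+\Lambda^3V(1)$. Using \eqref{wall} and then \eqref{A1}, we find
\[
\|\Bg\|_Z^2\le C\Lambda|\Bo^\tau(1)|^2+C\Lambda^2|\Bo^\tau(1)||\Bv(1)|\le Cb^{\frac12}\|\Bv\|_2^{\frac32}+Cb\|\Bv\|_2.
\]
Since $\dv\Bv=0$ and $\Bv\cdot\Bn=0$ on the wall, the div-curl estimate \cite{ABDG}, localized to a piece of the pipe of unit length, gives $\|\Bv\|_2\le C(\|\Bo\|_1+\|\Bv\|)$. Its constant does not depend on $k$ or $\alpha$. Finally,
\[
\|\omega^r\Be_r\|_1\le|k|\|\Bv\|_1\le Cb^{\frac12}\|\Bv\|_2^{\frac12}.
\]
Combining these bounds with Young's inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro31}]
Lemmas \ref{lem32}--\ref{lem34} with a small $\delta$ give the estimate, and hence uniqueness. The Stokes form
\begin{equation}\label{stokes}
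\mathfrak{s}(\Bv,\Bp)=\langle\nabla\Bv^*,\nabla\Bp^*\rangle+\alpha v^z(1)\bar\phi^z(1)+\mathfrak{a}(v^\theta,\phi^\theta)
\end{equation}
is coercive on divergence free modes with $v^r(1)=0$. The Stokes problem is thus uniquely solvable, and its solutions belong to $H^2$ by \cite{AACG,Galdi}. The remaining terms in \eqref{mode} are a compact perturbation, so existence follows from the Fredholm alternative.
\end{proof}

\subsection{The zero mode and the proof of Theorem \ref{thm1}}
In case (P), the zero mode is $\Bv_0=w(r)\Be_z+s(r)\Be_\theta$. The equations are $-\Delta_hw=F_0^z+\text{const}$ and \eqref{swirl} with $k=0$. Let $w_D$ and $s_D$ solve the corresponding Dirichlet problems, with the constant equal to zero. Then $w_D\Be_z+s_D\Be_\theta$ is bounded in $H^2(B)$ by $C\|\BF_0\|$, and
\[
w=w_D+c_1+c_2(1-r^2),\qquad s=s_D+c_3r.
\]
With $I=\int_0^1w_Dr\,dr$, the boundary and flux conditions are equivalent to
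\[
c_1=-\frac{w_D'(1)+8I}{4+\alpha},\qquad c_2=-2c_1-4I,\qquad\alpha c_3=-s_D'(1)=\int_0^1F_0^\theta r^2dr.
\]
For $\alpha=0$ the normalization gives $c_3=0$. Thus $\Bv_0$ is unique and $\|\Bv_0\|_2\le C\|\BF\|_\alpha$.

By Proposition \ref{pro31} and Plancherel's theorem, \eqref{Lin} has a unique admissible solution, which we denote by $\mT\BF$, and
\begin{equation}\label{T}
\|\mT\BF\|_X\le C_1\|\BF\|_\alpha.
\end{equation}
By Lemma \ref{lem21}, the left side of \eqref{est1} is bounded by $C\|\Bv\|_X$. So is that of \eqref{est2}, since $\Lambda^2\ge\lambda^{2/3}$ for $|k|\ge1$. This proves Theorem \ref{thm1}.

\section{Nonlinear Structural Stability}\label{sec4}

Let $\mB(\Bv,\Bw)=\frac12(\Bv\cdot\nabla\Bw+\Bw\cdot\nabla\Bv)$. For admissible fields,
\[
2r\mB(\Bv,\Bw)^\theta=\Bv\cdot\nabla(rw^\theta)+\Bw\cdot\nabla(rv^\theta),
\]
so in case (P) the force $\mB(\Bv,\Bw)$ has zero torque. The problem \eqref{NS}--\eqref{BC} is therefore equivalent to
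\begin{equation}\label{fix}
\Bv=\mT\BF-\mT\mB(\Bv,\Bv),\qquad\Bv\in X.
\end{equation}
Note that $\mT$ annihilates gradients. In particular $\mT\mB(\Bv_0,\Bw_0)=0$.

\subsection{Interaction with the mean flow}
Consider case (P). Let $\Bv_0=w\Be_z+s\Be_\theta$ be an admissible zero mode and let $m_0=\|\Bv_0\|_2$. Define
\[
b_0=w(1)-\tfrac12w'(1),\qquad\tilde w=w-b_0V,\qquad\zeta_0=s'+s/r.
\]
Both $w$ and $V$ satisfy the Robin condition in \eqref{BC2}, and $V(1)-\frac12V'(1)=1$. Hence $\tilde w(1)=\tilde w'(1)=0$. Also $|\Bv_0(1)|\le Cm_0V(1)$ by \eqref{BC2}. We apply the embedding $H^2\subset C^{1,1/2}$ on $[\frac12,1]$. Near the axis we use $H^2(B)\subset L^\infty(B)$, the formula $rw'=\int_0^r(\Delta_hw)t\,dt$, and $r|\zeta_0|^2\le C\|\zeta_0\|_1^2$. This gives
\begin{equation}\label{mean}
|b_0|\le Cm_0,\quad|w|+|\tilde w|+|s|\le Cm_0V,\quad|\tilde w'|\le Cm_0V^{\frac12},\quad|\zeta_0|\le Cm_0r^{-\frac12}.
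\end{equation}

\begin{lemma}\label{lem41}
Let $\lambda\ge1$ and let $\Bv$ be an admissible mode with $|k|\ge1$. Then
\[
[\mT\mB(\Bv_0,\Bv)]_k\le C\lambda^{-1}m_0[\Bv]_k.
\]
\end{lemma}

\begin{proof}
Let $[\Bv]_k=1$ and $\epsilon=m_0/\lambda$, so that $|k|m_0=\epsilon R$. Write
\[
2\mB(\Bv_0,\Bv)=b_0(ikV\Bv+V'v^r\Be_z)+\BF_2,\qquad\BF_2=ik\tilde w\Bv+\tilde w'v^r\Be_z+\zeta_0v^r\Be_\theta-\frac{2sv^\theta}{r}\Be_r.
\]
By \eqref{mode}, $\mT$ maps the first term to $b_0\lambda^{-1}(\Bv+\mT\Delta\Bv)$, whose norm is at most $C\epsilon$. It remains to bound by $C\epsilon$ the terms of \eqref{M} which involve $\BF_2$.

\emph{Step 1. The curl.} One computes
\begin{align*}
(\curl\BF_2)^\theta&=ik\tilde w\omega^\theta+(\tilde w'/r-\tilde w'')v^r-2iksv^\theta/r,\\
(\curl\BF_2)^z&=ik\tilde w\omega^z+\zeta_0'v^r+ik\tilde w'v^\theta-ik\zeta_0v^z.
\end{align*}
With $\tilde\Bv_0=\tilde w\Be_z+s\Be_\theta$, this implies
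\[
|(\curl\BF_2)^\tau|\le C\big(\epsilon RV|\Bo^\tau|+|v^r||\nabla^2\tilde\Bv_0|+|k||\Bv||\nabla\tilde\Bv_0|\big).
\]
Divide by $\mu$ and take the norm. The first term contributes at most $C\epsilon R^{1/2}\|V^{1/2}\Bo^\tau\|\le C\epsilon$. The second contributes at most $C\Lambda^{-1}\lambda^{-3/4}m_0\le C\epsilon$, by Lemma \ref{lem21} and $\Lambda\ge\lambda^{1/4}$. On $r\ge\frac12$ one has $|\nabla\tilde\Bv_0|\le Cm_0$, so the third contributes at most $C\epsilon R\Lambda^{-1}\|\Bv\|\le C\epsilon$. On $r\le\frac12$ one has $\mu^2\ge\frac34R$, so it contributes at most
\[
C|k|R^{-\frac12}\|\Bv\|_{L^4(B)}\|\nabla\tilde\Bv_0\|_{L^4(B)}\le C\epsilon R^{\frac12}\|\Bv\|^{\frac34}\|\Bv\|_2^{\frac14}\le C\epsilon.
\]

\emph{Step 2. The pairing with $\Bp$.} Use \eqref{mean} and apply \eqref{A5} to both $v^r$ and $\phi^r$. Then
\[
|\langle\BF_2,\Bp\rangle|\le C\epsilon R\big(\|V^{\frac12}\Bv^*\|+\|Vv^\theta\|\big)\|V^{\frac12}\Bp\|.
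\]
The term with $\Bv^*$ is at most $C\epsilon\Lambda^{-1}\|\mu\Bp\|$. If $|k|\le\lambda$, then $\Lambda^3\le C|k|R$, and the term with $v^\theta$ is at most $C\epsilon\beta^{-1}R^{-1/2}\|\mu\Bp\|\le C\epsilon\Lambda^{-1}\|\mu\Bp\|$. If $|k|\ge\lambda$, then $R\le\Lambda^2$, and that term is at most $C\epsilon\|\Bp\|\le C\epsilon\Lambda^{-1}\|\mu\Bp\|$.

\emph{Step 3. The swirl component.} Here $|F_2^\theta|\le C\epsilon RV|v^\theta|+Cm_0r^{-1/2}|v^r|$. By \eqref{A7},
\[
\beta\|F_2^\theta\|\le C\epsilon+C\beta m_0|k|^{\frac12}\|V^{\frac12}\Bv^*\|\le C\epsilon+C\epsilon R^{\frac12}\Lambda^{-\frac32}\le C\epsilon.
\]
By \eqref{A6} and $\mu^2\ge RV$,
\[
\Lambda^2\|\mu^{-2}F_2^\theta\|\le C\epsilon\Lambda^2\|v^\theta\|+C\Lambda^2R^{-1}m_0|k|\|v^z\|\le C\epsilon.
\]
Proposition \ref{pro31} completes the proof.
\end{proof}

\subsection{Interaction of the nonzero modes}
For $\Bv\in X$ with $\Bv=\mQ\Bv$, define
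\begin{align*}
\mD(\Bv)&=\|V^{\frac12}\partial_z\Bv\|_\LO+\|V^{-\frac12}v^r\|_\LO,\\
\mS(\Bv)&=\sup_z\|\nabla_h\Bv(\cdot,z)\|+\|V^{-\frac12}\Bv\|_{L^\infty(\Omega)}.
\end{align*}

\begin{lemma}\label{lem42}
Let $\Bv=\mQ\Bv\in X$, $m=\|\Bv\|_\HO$, $e=\|\partial_z\Bv\|_\LO$ and $a=\|V^{1/2}\partial_zv^z\|_\LO$. Then
\begin{equation}\label{S}
\mS(\Bv)\le C(me)^{\frac12}+Ca^{\frac13}m^{\frac23}.
\end{equation}
Consequently,
\begin{equation}\label{DS}
\lambda^{\frac34}\mD(\Bv)+\lambda^{\frac14}\mS(\Bv)\le C\|\Bv\|_X.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{BC2}, the function
\[
E(z)=\|\nabla_h\Bv\|^2+\alpha|\Bv(1,z)|^2-|v^\theta(1,z)|^2=-\langle\Delta_h\Bv,\Bv\rangle
\]
satisfies $E'=-2\langle\Delta_h\Bv,\partial_z\Bv\rangle$. Hence $\int|E'|\,dz\le Cme$. In case (I), $E$ is integrable. In case (P), $\int|E|\,dz\le Cm\|\Bv\|_\LO\le Cme$ by Wirtinger's inequality. In both cases $\sup E\le Cme$, and in the same way $\sup_z\|\Bv\|^2\le Cme$. By the trace inequality,
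\[
\|\nabla_h\Bv(\cdot,z)\|^2+(1+\alpha)|\Bv(1,z)|^2\le Cme\qquad\text{for all }z.
\]
Integrating from the wall gives $|\Bv|\le CV^{1/2}(me)^{1/2}$ for $r\ge\frac12$. For $f=v^r$ or $v^\theta$ and all $r$, one has $|f|^2\le2\|\partial_rf\|\|f/r\|\le Cme$.

It remains to bound $v^z$ for $r\le\frac12$. Let $m_k=\|\Bv_k\|_2$ and $a_k=|k|\|V^{1/2}v_k^z\|$. Agmon's inequality on the disk $r\le\frac34$ gives
\[
\sup_{r\le1/2}|v_k^z|\le Cm_k^{\frac12}\min\{a_k/|k|,\,m_k/K^2\}^{\frac12}\le Ca_k^{\frac13}m_k^{\frac23}(|k|K)^{-\frac13}.
\]
The function $(|k|K)^{-1/3}$ is square summable over $\mathbb{Z}\setminus\{0\}$ and square integrable over $\mathbb{R}$. H\"older's inequality then yields \eqref{S}. The bound \eqref{DS} follows from \eqref{S} and Lemma \ref{lem21}.
\end{proof}

\begin{lemma}\label{lem43}
If $\Bv=\mQ\Bv$ and $\Bw=\mQ\Bw$ belong to $X$, then
\[
\|\mT\mB(\Bv,\Bw)\|_X\le C\big(\mD(\Bv)\mS(\Bw)+\mS(\Bv)\mD(\Bw)\big).
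\]
\end{lemma}

\begin{proof}
With $q=\int_r^1v^\theta w^\theta\,dt/t$, one has
\[
\Bv\cdot\nabla\Bw=v^r\partial_r\Bw+v^z\partial_z\Bw+\frac{v^\theta}{r}w^r\Be_\theta-\partial_zq\,\Be_z+\nabla q.
\]
By \eqref{A8}, $\int\sup_r|v^r|^2dz\le C\mD(\Bv)^2$. So the first term is bounded in $\LO$ by $C\mD(\Bv)\mS(\Bw)$, and the third by $C\mS(\Bv)\mD(\Bw)$. The second is bounded by $\mS(\Bv)\mD(\Bw)$. By Hardy's inequality,
\[
\|\partial_zq\|_\LO\le\|\partial_z(v^\theta w^\theta)\|_\LO\le\mD(\Bv)\mS(\Bw)+\mS(\Bv)\mD(\Bw).
\]
Now symmetrize, discard the gradient and apply \eqref{T}.
\end{proof}

For $\lambda\le1$, \eqref{T} gives directly $\|\mT\mB(\Bv,\Bw)\|_X\le C\|\Bv\|_\HO\|\Bw\|_\HO$. Together with Lemmas \ref{lem41}--\ref{lem43} for $\lambda\ge1$, this shows that
\begin{equation}\label{bil}
\|\mT\mB(\Bv,\Bw)\|_X\le\frac{C_2}{1+\Phi}\|\Bv\|_X\|\Bw\|_X\qquad\text{for all }\Bv,\Bw\in X.
\end{equation}

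\subsection{A priori estimate for solutions in an $H^2$ ball}
The estimate \eqref{bil} gives uniqueness in a ball of $X$. To pass to a ball of $\HO$ we need the following result.

\begin{pro}\label{pro44}
There is $\epsilon_*>0$ such that the following holds. If $\lambda\ge1$, $0<\epsilon\le\epsilon_*$, and $\Bv$ solves \eqref{fix} with $\|\Bv\|_\HO\le\epsilon\lambda$ and $\|\BF\|_\LO\le\epsilon\lambda$, then $\mS(\mQ\Bv)\le C\epsilon\lambda^{3/4}$.
\end{pro}

\begin{proof}
In this proof $\|\cdot\|$ denotes the norm of $\LO$. Let
\[
n=\epsilon\lambda,\quad e=\|\partial_z\Bv\|,\quad a=\|V^{\frac12}\partial_z\Bv^*\|,\quad S=\mS(\mQ\Bv),\quad h=\max\{e/n,(a/n)^{\frac23}\}\le1.
\]
By \eqref{S},
\begin{equation}\label{h}
e\le nh,\qquad a\le nh^{\frac32},\qquad S\le Cnh^{\frac12}.
\end{equation}
Thus it suffices to prove $h\le C\lambda^{-1/2}$, and we may assume $h>0$. From \eqref{mean} and Lemma \ref{lemA2} we have
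\begin{equation}\label{aux}
|\Bv|\le CnV+SV^{\frac12},\quad\Big\|\frac{v^r}{r}\Big\|\le a,\quad\Big\|\frac{v^r}{rV}\Big\|\le Ce,\quad\big\|V^{-\frac12}v^r\nabla_h\mQ\Bv\big\|\le CeS.
\end{equation}

\emph{Step 1. The swirl velocity.} Its equation can be written as
\[
\lambda V\partial_zv^\theta=G-v^z\partial_zv^\theta-v^r\zeta_0-v^r\mQ\omega^z,\qquad G=F^\theta+(\Delta\Bv)^\theta,\quad\|G\|\le Cn.
\]
Taking norms and using \eqref{mean} and \eqref{aux} gives
\[
\lambda\|V\partial_zv^\theta\|\le Cn+Cn\|V\partial_zv^\theta\|+Cna+CeS.
\]
For small $\epsilon$ this implies
\begin{equation}\label{s1}
\|V\partial_zv^\theta\|\le Cn(\lambda^{-1}+\epsilon h^{\frac32}).
\end{equation}
Next let $0<\delta\le1$ and $t=\delta h$. Dividing the equation by $V+t$ before taking norms gives
\[
\lambda\Big\|\frac{V}{V+t}\partial_zv^\theta\Big\|\le\frac{Cn}{t}+Cne+Ct^{-\frac12}eS\le\frac{Cn}{\delta h}+C\delta^{-\frac12}n^2h.
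\]
Where $1-r\ge t$, the weight on the left is at least $\frac12$. On the remaining layer, the norm of $\partial_zv^\theta$ is at most $C(ten)^{1/2}\le C\delta^{1/2}nh$ by \eqref{A2}. With $\tau=\lambda^{-1}h^{-2}+\epsilon$, we conclude that
\begin{equation}\label{s2}
\|\partial_zv^\theta\|\le Cnh(\delta^{\frac12}+\tau/\delta).
\end{equation}

\emph{Step 2. The radial and axial velocity.} Test the equation for $\Bv$ with $\partial_z\Bv^*$. The viscous and pressure terms vanish. Also
\[
\int_0^1rv^r\partial_zv^z\,r\,dr=-\int_0^1rv^r\partial_r(rv^r)\,dr=0,
\]
so the terms containing $\lambda V'$ and $b_0V'$ vanish as well. What remains is
\begin{align*}
\lambda a^2=\int_\Omega\Big(&\BF\cdot\partial_z\Bv^*-v^z|\partial_z\Bv^*|^2-\tilde w'v^r\partial_zv^z\\
&-v^r\partial_r\mQ\Bv^*\cdot\partial_z\Bv^*-2v^\theta\partial_zv^\theta\frac{v^r}{r}\Big).
\end{align*}
By \eqref{mean} and \eqref{aux}, and then by \eqref{h} and \eqref{s1},
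\[
\lambda a^2\le ne+Cna^2+CeSa+Cna\|V\partial_zv^\theta\|\le Cn^2h+Cn^3h^3.
\]
This means $(a/n)^{2/3}\le C\tau^{1/3}h$. By \eqref{A3}, $\|\partial_z\Bv^*\|\le Ca^{2/3}n^{1/3}\le C\tau^{1/3}nh$.

\emph{Step 3. Conclusion.} These bounds, \eqref{s2} and the definition of $h$ give
\[
1\le C\big(\tau^{\frac13}+\delta^{\frac12}+\tau/\delta\big).
\]
Fixing a small $\delta$, we obtain $\tau\ge c$ for a constant $c>0$. If $\epsilon_*\le c/2$, it follows that $h^2\le2/(c\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\rho=(1+\Phi)/(4C_2)$, and let $\varepsilon_0\le(8C_1C_2)^{-1}$. By \eqref{T} and \eqref{bil}, the right side of \eqref{fix} is a contraction of the ball $\|\Bv\|_X\le\rho$ into itself. Its fixed point satisfies $\|\Bv\|_X\le2C_1\|\BF\|_\alpha$, and hence \eqref{est1}, and \eqref{est2} in case (P).

Now let $\Bv$ be any solution with $\|\Bv\|_\HO\le\varepsilon_1(1+\Phi)$, and let $\varepsilon_0\le\varepsilon_1$. If $\lambda\ge1$ and $\varepsilon_1$ is small, Lemmas \ref{lem41}--\ref{lem43} and Proposition \ref{pro44} give
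\[
\|\mT\mB(\Bv,\Bv)\|_X\le C\big(\lambda^{-1}\|\Bv_0\|_2+\lambda^{-\frac34}\mS(\mQ\Bv)\big)\|\Bv\|_X\le C\varepsilon_1\|\Bv\|_X.
\]
For $\lambda\le1$ the final bound is immediate. Fix $\varepsilon_1$ so that $C\varepsilon_1\le\frac12$. Then $\|\Bv\|_X\le2C_1\|\BF\|_\alpha\le\rho$, so $\Bv$ is the fixed point. Finally, decrease $\varepsilon_0$ so that the fixed point lies in the $H^2$ ball of radius $\varepsilon_1(1+\Phi)$.
\end{proof}

\section{Non-uniqueness for forces of the order of the flux}\label{sec5}

We construct a flow whose axial velocity stays bounded in an annulus as $\Phi\to\infty$, and whose swirl in that annulus is marginally unstable.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $D=\{\frac14<r^2<\frac12\}\subset B$ and
\[
A(r)=\hat A(r^2),\qquad\hat A(y)=c_A(1-y)^2\operatorname{dist}\big(y,[\tfrac14,\tfrac12]\big)^2,\qquad\int_BA=1.
\]
Choose $\chi,W\in C_c^\infty(0,1)$ with $\chi=1$ and $W=r^{-3}$ on $D$, and with $\int_B\chi=0$. For real $c$ and $t$, the field
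\[
\Ba=(\Phi A+c\chi)\Be_z+tW\Be_\theta\in\HO
\]
satisfies \eqref{BC} for every $\alpha$. For a mode $\Bv$ one has
\[
\Ba\cdot\nabla\Bv+\Bv\cdot\nabla\Ba=\Phi(ikA\Bv+A'v^r\Be_z)+t\mathcal{M}\Bv+ikc\,\mathcal{N}\Bv,
\]
where
\[
\mathcal{M}\Bv=-\frac{2W}{r}v^\theta\Be_r+\Big(W'+\frac Wr\Big)v^r\Be_\theta,\qquad\mathcal{N}\Bv=\chi\Bv+\frac{\chi'}{ik}v^r\Be_z.
\]
On $D$, $\mathcal{N}$ is the identity and $\mathcal{M}\Bv=-2r^{-4}(v^\theta\Be_r+v^r\Be_\theta)$ is symmetric.

\emph{Step 1. The limit $\Phi\to\infty$.} Let $H$ be the space of divergence free modes in $H^1(B)$ with $v^r(1)=0$, and with $\Bv(1)=0$ if $\alpha=\infty$. Let $\mathfrak{q}(\Bv,\Bp)=\langle ikA\Bv+A'v^r\Be_z,\Bp\rangle$. Using $v^z=\frac{i}{kr}(rv^r)'$ and integrating by parts, we get
\[
\Im\mathfrak{q}(\Bv,\Bv)=k\langle A\Bv,\Bv\rangle+\frac2k\big\langle r^2\hat A''(r^2)v^r,v^r\big\rangle.
\]
On each of $[0,\frac14]$ and $[\frac12,1]$, the function $\hat A$ is the square of a polynomial with simple zeros. So there $\hat A''\ge c_0-C_0\hat A$ with $c_0>0$, and $|\hat A'|\le C\hat A^{1/2}$. Fix a positive integer $k$ with $k^2\ge4C_0$. Then
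\[
\Im\mathfrak{q}(\Bv,\Bv)\ge c_1\int_{B\setminus D}\big(A|\Bv|^2+r^2|v^r|^2\big),\qquad|\Re\mathfrak{q}(\Bv,\Bv)|\le C\,\Im\mathfrak{q}(\Bv,\Bv).
\]
With $\mathfrak{s}$ from \eqref{stokes}, it follows that
\begin{equation}\label{sect}
\|\Bv\|_1^2+\Phi\langle A\Bv,\Bv\rangle\le C|(\mathfrak{s}+\Phi\mathfrak{q})(\Bv,\Bv)|,
\end{equation}
uniformly in $\Phi$ and $\alpha$. By the Lax-Milgram theorem, $(\mathfrak{s}+\Phi\mathfrak{q})(G_\Phi\Bg,\Bp)=\langle\Bg,\Bp\rangle$ for $\Bp\in H$ defines an operator $G_\Phi$ from the modes in $L^2(B)$ to $H$. Let $G_\infty$ be the solution operator of the Stokes problem for the mode $k$ in $D$ with zero boundary values, the solution being extended by zero.

We claim that $G_\Phi\to G_\infty$ in the operator norm on $L^2$, uniformly in $\alpha$. Let $\Phi_j\to\infty$, let $\alpha_j$ be arbitrary, and let $\Bg_j\rightharpoonup\Bg$ in $L^2$. By \eqref{sect}, $G_{\Phi_j}\Bg_j$ is bounded in $H^1$, and each of its weak limits vanishes outside $D$. For test fields in $H^1_0(D)$, both $\mathfrak{q}$ and the boundary terms vanish. Hence the limit is $G_\infty\Bg$, and the convergence is strong in $L^2$. Since $G_\infty$ is compact, the claim follows.

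\emph{Step 2. A neutral mode.} Let $\nu(t)$ be the lowest eigenvalue of the Hermitian form $\|\nabla\Bv\|^2+t\langle\mathcal{M}\Bv,\Bv\rangle$ on the divergence free modes in $H^1_0(D)$. The function $\nu$ is concave and $\nu(0)>0$. A test field with $v^\theta=v^r\ne0$ shows that $\nu(t)\to-\infty$ as $t\to\infty$. So $\nu$ changes sign strictly at some $t_0>0$.

For $t$ near $t_0$ one has $\nu(t)>-1$, so $I+G_\infty(t\mathcal{M}+\mathcal{N})$ is invertible. Thus for large $\Phi$, and for $\Phi=\infty$, the compact operators
\[
T_{\Phi,t}=\big(I+G_\Phi(t\mathcal{M}+\mathcal{N})\big)^{-1}G_\Phi\mathcal{N}
\]
are well defined and continuous in $t$. They converge to $T_{\infty,t}$ uniformly in $t$ and $\alpha$. The nonzero eigenvalues of $T_{\infty,t}$ are the numbers $(1+\nu_j(t))^{-1}$, where the $\nu_j(t)$ are the eigenvalues of the above form.

Choose a closed disk centered at $1$ which contains no other point of the spectrum of $T_{\infty,t_0}$. Then choose $\eta>0$ so that, for $|t-t_0|\le\eta$, the boundary of the disk misses the spectrum of $T_{\infty,t}$ and $(1+\nu(t))^{-1}$ lies inside it. For large $\Phi$, the eigenvalues $\xi$ of $T_{\Phi,t}$ in the disk form a nonempty finite set which depends continuously on $t$, and which converges to the corresponding set for $\Phi=\infty$, see \cite[Chapter IV, \S3]{Kato}. The minimum of $\Re(1/\xi)-1$ over this set is therefore continuous in $t$ and tends to $\nu(t)$.

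Hence, for $\Phi\ge\Phi_*$, this minimum vanishes at some $t$ with $|t-t_0|\le\eta$. For the minimizing $\xi$ we have $1-1/\xi=ikc$, with $c$ real and bounded independently of $\Phi$ and $\alpha$. The eigenfunction satisfies
\[
\Bv+G_\Phi(t\mathcal{M}+ikc\,\mathcal{N})\Bv=0.
\]
By Stokes regularity, $\Bw=\Re(\Bv e^{ikz})$ is a nonzero admissible solution of
\[
\Ba\cdot\nabla\Bw+\Bw\cdot\nabla\Ba-\Delta\Bw+\nabla q=0.
\]
We normalize it by $\|\Bw\|_\HO=1$.

\emph{Step 3. Two solutions.} Both $\Ba+\Bw$ and $\Ba-\Bw$ solve \eqref{NS}--\eqref{BC} with
\[
\BF=-\Delta\Ba+\Ba\cdot\nabla\Ba+\Bw\cdot\nabla\Bw.
\]
Here $\Ba\cdot\nabla\Ba=-t^2W^2\Be_r/r$ is bounded. The torque of $\BF$ vanishes, because $W$ has compact support and $\Bw\cdot\nabla\Bw$ has zero torque. Thus $\|\BF\|_\alpha\le C\Phi$, and $\Bv_\pm=\Ba\pm\Bw-\BU$ are admissible with $\|\Bv_\pm\|_\HO\le C\Phi$.
\end{proof}

\section{Global uniqueness for $0<\alpha\le4$}\label{sec6}

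\begin{proof}[Proof of Theorem \ref{thm4}]
By the local regularity theory for the Stokes system with Navier conditions \cite{AACG} and the usual bootstrap, $\Bu$ is smooth up to the wall and all its derivatives are bounded. So every sequence of axial translates of $\Bu$ has a subsequence which converges locally smoothly to a solution of the same problem. We call such a solution a limit flow.

\emph{Step 1. The swirl vanishes.} The function $\Gamma=ru^\theta$ is $O(r^2)$ and satisfies
\[
\Delta\Gamma-\frac2r\partial_r\Gamma-\Bu\cdot\nabla\Gamma=0,\qquad\partial_r\Gamma=(2-\alpha)\Gamma\quad\text{at }r=1.
\]
If $\Gamma=0$ on the wall, then $\Gamma\equiv0$, as in \cite{SWX}. Indeed, a positive supremum of $\pm\Gamma$ would be attained by a limit flow at a point with $0<r<1$, contradicting the strong maximum principle.

In general, let $\Gamma_\delta=(\Gamma^2+\delta^2)^{1/2}-\delta$. By convexity,
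\[
\dv\Big(\nabla\Gamma_\delta-\frac2r\Gamma_\delta\Be_r-\Gamma_\delta\Bu\Big)\ge0.
\]
Integrating over $B\times(z_1,z_2)$ and letting $\delta\to0$ gives
\[
\alpha\int_{z_1}^{z_2}|\Gamma(1,z)|\,dz\le C\sum_{j=1,2}\sup_r\big(|\Gamma|+|\partial_z\Gamma|\big)(r,z_j).
\]
The right side is bounded, so $\Gamma(1,\cdot)$ is integrable. Hence every limit flow obtained as $|z|\to\infty$ has no swirl on the wall, and thus no swirl at all. The right side therefore tends to zero as $z_1\to-\infty$ and $z_2\to\infty$. So $\Gamma=0$ on the wall, and $\Gamma\equiv0$.

\emph{Step 2. The vorticity.} Let $\xi=(\partial_zu^r-\partial_ru^z)/r$ and $\varphi=r^{-2}\int_0^ru^zt\,dt$. We view them as bounded smooth functions on the cylinder $B^4\times\mathbb{R}\subset\mathbb{R}^5$, whose Laplacian is $\Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2$. Then
\[
\Delta_5\xi=u^r\partial_r\xi+u^z\partial_z\xi,\qquad-\Delta_5\varphi=\xi,
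\]
and on the wall
\begin{equation}\label{wall2}
\varphi=\frac{\Phi}{2\pi},\qquad\xi=\alpha u^z=\alpha\Big(\frac\Phi\pi+\partial_r\varphi\Big).
\end{equation}
Let $\xi_+=\sup\xi$ and $\xi_-=\inf\xi$, and suppose that $\xi_+>\xi_-$. There is a limit flow for which $\xi_-\le\xi\le\xi_+$ and the value $\xi_+$ is attained. By the strong maximum principle it is attained on the wall. For this flow, the function
\[
\varphi-\frac{\Phi}{2\pi}-\frac{\xi_-}{8}(1-r^2)
\]
is bounded, superharmonic and not harmonic, and it vanishes on the wall. By the maximum principle for bounded functions in a cylinder it is positive inside, and Hopf's lemma gives $\partial_r\varphi<-\xi_-/4$ on the wall. By \eqref{wall2}, and by the symmetric argument for $\xi_-$,
\[
\xi_+<\alpha\Big(\frac\Phi\pi-\frac{\xi_-}{4}\Big),\qquad\xi_->\alpha\Big(\frac\Phi\pi-\frac{\xi_+}{4}\Big).
\]
Subtracting yields $\xi_+-\xi_-<\frac\alpha4(\xi_+-\xi_-)$, which is impossible for $\alpha\le4$.

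Thus $\xi$ is constant, and $\varphi=\frac{\Phi}{2\pi}+\frac\xi8(1-r^2)$. Now \eqref{wall2} gives $\xi=\frac{4\alpha}{4+\alpha}\frac\Phi\pi$, that is, $\Bu=\BU$.
\end{proof}

\appendix
\section{Some elementary lemmas}

The inequalities \eqref{A3} below are variants of the weighted interpolation inequalities in \cite[Appendix A]{WX3}.

\begin{lemma}\label{lemA1}
For every mode $f$ and $0<t\le1$,
\begin{gather}
\|f\|_1^2\le C\|f\|\|f\|_2,\qquad\sup_{r\ge1/2}|f|^2\le C\|f\|\|f\|_1,\label{A1}\\
\int_{1-t}^1|f|^2r\,dr\le Ct\|f\|\|f\|_1,\label{A2}\\
\|f\|\le C\|V^{\frac12}f\|^{\frac23}\|f\|_1^{\frac13},\qquad\|f\|\le C\|V^{\frac12}f\|^{\frac45}\|f\|_2^{\frac15},\label{A3}\\
\Lambda^2\|f\|^2\le C\big(\|f\|_1^2+R\|V^{\frac12}f\|^2\big).\label{A4}
\end{gather}
The inequalities \eqref{A2} and \eqref{A3} also hold for axisymmetric fields on $\Omega$, with integrals and norms taken over $\Omega$.
\end{lemma}

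\begin{proof}
The inequalities \eqref{A1} are the standard interpolation inequality and the one-dimensional Sobolev inequality. They imply \eqref{A2}, which is trivial for $t\ge\frac12$. Since $V\ge1-r$,
\[
\|f\|^2\le t^{-1}\|V^{\frac12}f\|^2+Ct\|f\|\|f\|_1.
\]
Taking $t=\|V^{1/2}f\|(\|f\|\|f\|_1)^{-1/2}\le1$ gives the first inequality in \eqref{A3}. The second follows from it and \eqref{A1}. Young's inequality and $K\|f\|\le\|f\|_1$ give \eqref{A4}. The versions on $\Omega$ follow from Plancherel's theorem and H\"older's inequality.
\end{proof}

The next lemma is applied with $d=ikv^z$ for a mode, and with $d=\partial_zv^z$ on a cross section.

\begin{lemma}\label{lemA2}
Let $rv^r=-\int_0^rd(t)\,t\,dt$ with $\|d\|<\infty$, and let $v^r(1)=0$. Then
\begin{gather}
\|v^r/r\|\le\|Vd\|,\label{A5}\\
\|v^r/(rV)\|+\|V^{-\frac12}v^r\|_{L^\infty}\le C\|d\|,\label{A6}\\
\|r^{-\frac12}v^r\|^2\le2\|V^{\frac12}v^r\|\|V^{\frac12}d\|,\label{A7}\\
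\|v^r\|_{L^\infty}\le C\big(\|V^{-\frac12}v^r\|+\|V^{\frac12}d\|\big).\label{A8}
\end{gather}
In particular, $\|r^{-1/2}v^r\|\le|k|^{1/2}\|V^{1/2}\Bv^*\|$ for an admissible mode.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $|v^r(r)|^2\le\int_0^r|d|^2t\,dt$. This gives $v^r(0)=0$, and the $L^\infty$ bounds in \eqref{A6} and \eqref{A8} for $r\le\frac12$. Next,
\[
\partial_r|rv^r|^2=-2r^2\,\Re\big(d\,\overline{v^r}\big).
\]
Multiplying this identity by $r^{-2}-1$ and integrating gives \eqref{A5}. Multiplying it by $r^{-1}-1$ gives \eqref{A7}. Integrating it from $r$ to $1$ gives \eqref{A8} for $r\ge\frac12$. For $r\ge\frac12$, \eqref{A6} follows from $rv^r=\int_r^1d(t)\,t\,dt$ by the Hardy and Cauchy-Schwarz inequalities. For $r\le\frac12$, its first part follows from \eqref{A5}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACG} P. Acevedo Tapia, C. Amrouche, C. Conca and A. Ghosh, Stokes and Navier-Stokes equations with Navier boundary conditions, J. Differential Equations 285 (2021), 258--320.

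\bibitem{Amick} C. J. Amick, Steady solutions of the Navier-Stokes equations in unbounded channels and pipes, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 4 (1977), 473--513.

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault, Vector potentials in three-dimensional non-smooth domains, Math. Methods Appl. Sci. 21 (1998), 823--864.

\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, second edition, Springer, 2011.

\bibitem{GGKRS} G. P. Galdi, F. Gazzola, M. V. Korobkov, X. Ren and G. Sperone, On the uniqueness and structural stability of Couette-Poiseuille flow in a channel for arbitrary values of the flux, arXiv:2602.16460.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, second edition, Springer, 1976.

\bibitem{Lady} O. A. Ladyzhenskaya, Example of nonuniqueness in the Hopf class of weak solutions for the Navier-Stokes equations, Math. USSR-Izv. 3 (1969), 229--236.

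\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, Determination of solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral, Zap. Nauchn. Sem. LOMI 96 (1980), 117--160.

\bibitem{LLZ} Z. Li, N. Liu and T. Zhou, A refined uniqueness result of Leray's problem in an infinite-long pipe with the Navier-slip boundary, J. Differential Equations 461 (2026), 114108.

\bibitem{LPY} Z. Li, X. Pan and J. Yang, Characterization of smooth solutions to the Navier-Stokes equations in a pipe with two types of slip boundary conditions, arXiv:2110.02445.

\bibitem{LW} Z. Li and Z. Wu, Refined critical flux bounds for Leray's problem in a pipe with the Navier-slip boundary, arXiv:2611.16668.

\bibitem{Mucha} P. B. Mucha, The Navier-Stokes equations and the maximum principle, Int. Math. Res. Not. (2004), 3585--3605.

\bibitem{Rabier} P. J. Rabier, Invertibility of the Poiseuille linearization for stationary two-dimensional channel flows: symmetric case, J. Math. Fluid Mech. 4 (2002), 327--350.

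\bibitem{SWX} K. Sha, Y. Wang and C. Xie, Rigidity of Hagen-Poiseuille flows in a straight pipe, arXiv:2612.01767.

\bibitem{Velte} W. Velte, Stabilit\"at und Verzweigung station\"arer L\"osungen der Navier-Stokesschen Gleichungen beim Taylorproblem, Arch. Rational Mech. Anal. 22 (1966), 1--14.

\bibitem{WX1} Y. Wang and C. Xie, Uniform structural stability of Hagen-Poiseuille flows in a pipe, arXiv:1911.00749.

\bibitem{WX2} Y. Wang and C. Xie, Existence and asymptotic behavior of large axisymmetric solutions for steady Navier-Stokes system in a pipe, arXiv:2001.04151.

\bibitem{WX3} Y. Wang and C. Xie, Uniqueness and uniform structural stability of Poiseuille flows in a periodic pipe with Navier boundary conditions, arXiv:2111.07111.

\bibitem{WX4} Y. Wang and C. Xie, Uniqueness and uniform structural stability of Poiseuille flows in an infinitely long pipe with Navier boundary conditions, arXiv:2111.08200.

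\bibitem{Yudovich} V. I. Yudovich, Secondary flows and fluid instability between rotating cylinders, J. Appl. Math. Mech. 30 (1966), 822--833.

\end{thebibliography}

\end{document}
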